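\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\title{A random reserve makes large trees of odd order edge-graceful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree on $n$ vertices is edge-graceful if its edges can be numbered $1,\dots,n-1$ so that each vertex is identified by the sum, modulo $n$, of the numbers around it. This forces $n$ to be odd, and Lee conjectured in 1989 that there is no other obstruction.

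We prove Lee's conjecture for all sufficiently large trees, with no restriction on the degrees. When a positive proportion of the vertices are not leaves, we set aside a sparse random set of residues, together with a sparse set of edges whose labels can be altered at the end to use up what remains of it. The other trees are labelled by a greedy algebraic construction. It follows that all large connected unicyclic graphs of odd order are edge-graceful too.
\end{abstract}

\section{Introduction}

Suppose that every vertex of a graph computes a signature from the edges around it, and that the signatures should tell the vertices apart. When there are many more signatures than vertices, a little randomness is often enough. This paper concerns the opposite extreme, in which every possible signature has to occur exactly once, and so does every edge label.

All graphs are finite and simple. A vertex of a tree is \emph{inner} if it is not a leaf. An edge is \emph{pendant} if it contains a leaf, and \emph{inner} otherwise. Given a labelling $\lambda$ of the edges of a graph on $n$ vertices, the \emph{sum} of a vertex $v$ is
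$$s(v)=\sum_{e\ni v}\lambda(e)\in\Z_n .$$

\begin{definition}
A graph with $n$ vertices and $m$ edges is \emph{edge-graceful} if some bijection from its edges to $\{1,\dots,m\}$ gives the vertices pairwise distinct sums in $\Z_n$.
\end{definition}

The notion is due to Lo~\cite{Lo}, and its literature is surveyed in~\cite{Gal}. For a tree, the labels are the nonzero elements of $\Z_n$. Every label is counted in two sums, and for odd $n$ the elements of $\Z_n$ add up to zero. This gives the following.

\begin{observation}\label{obs:total}
Label the edges of a tree of order $n$ bijectively with $\Z_n\setminus\{0\}$. Then the sums add up to zero. If $n$ is odd and some $n-1$ vertices have distinct sums, then all $n$ vertices do.
\end{observation}

For even $n$ the elements of $\Z_n$ add up to $n/2$, so no tree of even order is edge-graceful. The main problem on these labellings is the converse.

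\begin{conjecture}[Lee~\cite{Lee}]\label{conj}
Every tree of odd order is edge-graceful.
\end{conjecture}

As far as we know, it has been verified only for special families. These include spiders with legs of equal length~\cite{CLM} and spiders with three legs~\cite{KS}; see~\cite{MS,Gal} for others. Kaplan, Lev and Roditty~\cite{KLR} used zero-sum partitions of $\Z_n$ to treat trees with at most one vertex of degree two.

An edge-graceful labelling is in particular \emph{antimagic}, meaning that the sums are distinct as integers~\cite{HR}. General results on that weaker property, such as~\cite{AKLRY,Ecc,Seven}, assume lower bounds on the degrees that exclude trees, and they have many more possible sums than vertices. Closer in spirit is the work of M\"uyesser and Pokrovskiy~\cite{MP2} on harmonious labellings of large trees of bounded degree, where the vertices are labelled and the edges have to be distinguished.

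\medskip\noindent\textbf{Our results and structure of the paper.} Section~\ref{sec:main} proves Conjecture~\ref{conj} for all but finitely many trees.

\begin{theorem}\label{thm:main}
There is an integer $n_0$ such that every tree of odd order $n\ge n_0$ is edge-graceful.
\end{theorem}

Section~\ref{sec:hyp} shows that $\Z_n$ cannot be replaced by an arbitrary abelian group of odd order. Section~\ref{sec:cons} extends the theorem to unicyclic graphs, and Section~\ref{sec:end} discusses what is left open.

\medskip\noindent\textbf{Our methods.} Our random reserve resembles an idea of Foucaud, Perarnau and Serra~\cite{FPS} on identifying codes. They draw a sparse random set first, and then alter a few edges tied to that set so that all vertices get different signatures, however rigid the graph is. Here the random set consists of residues, and the edges tied to it form small gadgets whose labels can be altered without disturbing the rest of the tree.

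The local lemma analysis of~\cite{FPS} needs spare signatures, which we do not have. We use hypergraph matchings and absorption~\cite{RRS}, in the distributive form due to Montgomery~\cite{Mon}. From M\"uyesser and Pokrovskiy~\cite{MP1} we take the device of absorbing group elements in opposite pairs, after first making the leftover symmetric. For trees with few inner vertices we build on the zero-sum sets of siblings used in~\cite{KLR}.

\section{Main theorem}\label{sec:main}

Throughout this section $n$ is odd. Theorem~\ref{thm:main} follows at once from two propositions.

\begin{proposition}\label{prop:many}
For every $\eps>0$, every tree of sufficiently large odd order $n$ with at least $\eps n$ inner vertices is edge-graceful.
\end{proposition}

\begin{proposition}\label{prop:few}
There is $\eps>0$ such that every tree of odd order $n$ with at most $\eps n$ inner vertices is edge-graceful.
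\end{proposition}

\subsection{Tools and lemmas}

Besides the bounded differences inequality~\cite{McD}, we need two known results. In a hypergraph with nonnegative edge weights, the \emph{load} of a vertex, or of a pair of vertices, is the total weight of the edges containing it.

\begin{lemma}[Kahn~\cite{Kahn}]\label{lem:kahn}
For all $r$ and $\xi>0$ there is $\mu>0$ with the following property. Suppose that a weighted hypergraph has edges of size at most $r$, vertex loads at most $1$ and pair loads at most $\mu$. Then it has a matching whose size is at least $1-\xi$ times the total weight.
\end{lemma}

\begin{lemma}[Montgomery~\cite{Mon}]\label{lem:template}
For every sufficiently large $h$ there is a bipartite graph of maximum degree at most $100$, with classes $X$ and $Y\cup Z$, where $|X|=3h$ and $Y,Z$ are disjoint sets of size $2h$, such that $X$ has a perfect matching to $Y\cup Z'$ for every $Z'\subseteq Z$ of size $h$.
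\end{lemma}

We call this graph a \emph{template}. An \emph{opposite pair} is a set $\{z,-z\}\subseteq\Z_n\setminus\{0\}$. A \emph{form} is an expression $\alpha_1z_1+\dots+\alpha_dz_d+c$ with $\alpha_i\in\Z$ and $c\in\Z_n$, to be evaluated at points of $\Z_n^d$. Its \emph{linear part} is $\sum\alpha_iz_i$. It is \emph{nonconstant} if some $\alpha_i\ne0$, and \emph{simple} if moreover all $\alpha_i\in\{0,\pm1\}$. A list of forms is \emph{separated} if no two of its members are equal or opposite. At a uniformly random point, a nonconstant form $\phi$ satisfies
\begin{equation}\label{eq:point}
\Pr(\phi=a)\le \max_i|\alpha_i|/n\qquad\text{for every }a\in\Z_n .
\end{equation}

Fix $r$, and consider a fixed number of subsets $A\subseteq\Z_n$, called \emph{classes}, each with a constant $p_A\in[0,1]$, its \emph{density}. The classes are \emph{typical} if the following holds. For every separated list $\phi_1,\dots,\phi_k$ of $k\le2r$ nonconstant forms in at most $2r$ variables, with coefficients in $\{0,\pm1,\pm2\}$, and all classes $A_1,\dots,A_k$, a uniformly random point satisfies
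$$\Big|\Pr(\phi_i\in A_i\text{ for all }i)-\prod_ip_{A_i}\Big|\le n^{-1/3}.$$

\begin{lemma}\label{lem:typical}
Choose the classes at random, so that each nonzero residue lies in $A$ with probability $p_A$ and the choices for different opposite pairs are independent. Then they are typical with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Fix the forms and the $A_i$. By~\eqref{eq:point}, the values of the forms lie in $k$ different opposite pairs at all but a proportion $O(1/n)$ of the points. So the proportion of points with $\phi_i\in A_i$ for all $i$ has mean $\prod p_{A_i}+O(1/n)$. The choices for one opposite pair affect it by $O(1/n)$. By the bounded differences inequality, the required estimate fails with probability $\exp(-\Omega(n^{1/3}))$. There are only $n^{O(1)}$ estimates to check.
\end{proof}

A \emph{task} is a separated list of at most $r$ simple forms in at most $r$ variables, with each form assigned to a class. A \emph{gap} of the task is a constant that is identically equal to $\pm\phi\pm\psi$ for two different forms $\phi,\psi$ of the task. The next lemma will label almost all of the tree.

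\begin{lemma}\label{lem:pack}
Let the classes be typical, and consider $O(n)$ tasks. Suppose that each class $A$ that they use is assigned $p_An+o(n)$ forms in total, and that the largest number of tasks with a common gap is $o(n)$. Then we can choose a point for all but $o(n)$ of the tasks so that each of their forms takes a value in its class, and forms assigned to the same class take distinct values.
\end{lemma}

\begin{proof}
Discard the $o(n)$ tasks that use a class of density zero. Define a hypergraph whose vertices are the tasks and the pairs $(A,z)$ with $z\in A$. Let $P$ be a task in $d$ variables, with forms $\phi_i$ assigned to $A_i$. For each point at which $\phi_i\in A_i$ for all $i$, add an edge consisting of $P$ and the pairs $(A_i,\phi_i)$, with weight $n^{-d}\prod p_{A_i}^{-1}$. By typicality, $P$ has load $1+o(1)$.

For $z\in\Z_n$ put
$$g_{P,i}(z)=\E\Big(\prod_{j\ne i}\mathbf 1_{A_j}(\phi_j)/p_{A_j}\;\Big|\;\phi_i=z\Big),\qquad L_A(z)=\frac1n\sum g_{P,i}(z),$$
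where the sum runs over all forms assigned to $A$. The load of $(A,z)$ is $L_A(z)/p_A$. For uniform $z\in\Z_n$, typicality gives $\E g_{P,i}=1+o(1)$.

To compute $\E(g_{P,i}g_{Q,j})$, take $z=\phi_i$ as a variable of $P$ in place of one that occurs in $\phi_i$, and do likewise in $Q$. The remaining forms of $P$ and $Q$ are then nonconstant, have coefficients in $\{0,\pm1,\pm2\}$, and share only the variable $z$. A form of $P$ can be equal or opposite to a form of $Q$ only if both are of the shape $\pm z+c$, and then $P$ and $Q$ have a common gap. Hence $\E(g_{P,i}g_{Q,j})=1+o(1)$ with $o(n^2)$ exceptions. As the functions $g$ are bounded, $\E(L_A-p_A)^2=o(1)$. So the amounts by which the vertex loads exceed $1$ add up to $o(n)$.

Delete the edges coming from points at which two forms agree. Their total weight is $O(1)$. Then decrease weights until all vertex loads are at most $1$, losing weight $o(n)$.

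It remains to bound the pair loads. A task and a vertex $(A,z)$ have joint load $O(1/n)$. If the linear parts of two simple forms are neither equal nor opposite, they have a $2\times2$ minor equal to $\pm1$ or $\pm2$, so their values are independent and uniform. Such pairs of forms contribute $O(1/n)$ in total to the load of $\{(A,z),(A',z')\}$. Any other pair of forms contributes $O(1/n)$, and only if $z+z'$ or $z-z'$ is a gap of its task. Thus all pair loads are $o(1)$, and Lemma~\ref{lem:kahn} gives a matching covering all but $o(n)$ tasks.
\end{proof}

The last lemma is needed for long paths in Proposition~\ref{prop:few}. A cyclic ordering of a finite subset of an abelian group is \emph{closed} if the sums of consecutive terms run through the same subset.

\begin{lemma}\label{lem:closed}
For every $k\ge0$, the set $\{\pm1,\pm2,\pm3,\pm4\}\times\{0,\pm1\}\times\{-k,\dots,k\}\subseteq\Z^3$ has a closed ordering in which $(1,1,0)$ is preceded by $(-4,0,j)$ for some $j$.
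\end{lemma}

\begin{proof}
We use the permutation familiar from Kotzig arrays (see~\cite{Wal}). On $I=\{-k,\dots,k\}$, let $\pi(j)=j+k+1$ for $j<0$ and $\pi(j)=j-k$ for $j\ge0$. Both $j\mapsto j+\pi(j)$ and $j\mapsto j+\pi^{-1}(j)$ permute $I$, and $\pi^2$ adds $1$ modulo $2k+1$.

Let $(y_1,\dots,y_{2\ell})$ be closed. Let $(y_i,j)$ be followed by $(y_{i+1},\pi^{-1}(j))$ for $\ell-1$ chosen indices $i$, and by $(y_{i+1},\pi(j))$ for the other $\ell+1$. One full turn applies $\pi^2$, so this is a single cycle on $\{y_1,\dots,y_{2\ell}\}\times I$, and it is closed.

Now $(1,3,-2,4,-1,-3,2,-4)$ is closed. Apply the construction with $k=1$, using $\pi^{-1}$ between $-4$ and $1$, so that $(-4,0)$ is followed by $(1,1)$. Then apply it again with the given $k$.
\end{proof}

\subsection{Trees with many inner vertices}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
Suppose that there is a sequence of counterexamples $T$ with $n\to\infty$. We pass to subsequences whenever convenient. There are six steps.
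\begin{enumerate}
\item We cover the inner vertices by short paths and select many similar ones.
\item On these we build two kinds of gadgets, switchers and cleaners.
\item We draw a random reserve of residues.
\item We label almost everything else, using almost all residues outside the reserve.
\item We arrange that the unused labels form opposite pairs in the reserve.
\item The cleaners do the same for the unused sums, and the switchers take what is left.
\end{enumerate}

\step{Step 1. Choosing units and sites}

Root $T$ at an inner vertex. While some inner vertex is uncovered, take such a vertex $x$ closest to the root. If $x$ has an inner child $y$, choose a child $z$ of $y$ and call the path $xyz$ a \emph{long unit}. Otherwise $x$ together with two of its children, or with its only child, forms a \emph{short unit}. We call $x$ the \emph{top} of the unit.

The units are vertex-disjoint paths covering all inner vertices, so there are at least $\eps n/3$ of them. The root lies in a long unit, and so does the parent of every other top. A unit with only one edge consists of a leaf and a vertex of degree two. Edges outside the units are called \emph{links}.

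Two units \emph{conflict} if a link joins them. In addition, at each vertex with at least two links we fix two of them, and if their other ends both lie in units, these units conflict. There are at most $2n$ conflicts.

Among any $\alpha n$ units, at least $\alpha n/3$ avoid the root and contain only vertices of degree at most $4/\alpha$. By the pigeonhole principle and Tur\'an's theorem, at least $c(\alpha)n$ of those, for some $c(\alpha)>0$, are pairwise non-conflicting and have the same \emph{shape}. By this we mean the same length and the same numbers of pendant and inner links at corresponding vertices.

Put $M=20200$ and $\alpha_0=\min\{\eps/6,\ c(\eps/6)/(6M)\}$. We distinguish two cases.
\begin{description}
\item[Case L:] there are at least $\alpha_0n$ long units. Select long units as above, call them \emph{sites}, and group them into \emph{batches} of size $M$. Write a site as $uvw$, with top $u$. Its \emph{own vertices} are $u,v,w$.
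\item[Case S:] there are fewer. Then there are at least $\eps n/6$ short units, and we select at least $c(\eps/6)n$ of them as sites. Their tops have at most $3\alpha_0n$ parents, so at least half of the sites can be grouped into batches of size $M$ with a common parent. For a site, let $v$ be its top, $u$ the parent of $v$, and $w$ a leaf of the unit. Its own vertices are $v,w$.
\end{description}
In both cases there are $\Omega(n)$ batches. The \emph{main edges} of a site are $uv$ and $vw$, and the other edges at its own vertices are its \emph{side edges}. The edge $uv$ is inner, and in Case L there is a side edge at $u$. No edge belongs to two sites. The choice of conflicts also gives:
\begin{equation}\label{eq:link}
\text{every vertex with at least two links has one whose other end is in no site.}
\end{equation}
The own vertices have degree bounded in terms of $\eps$. So we may fix $r=r(\eps)$ larger than the numbers of forms and variables in every list below.

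\step{Step 2. Building the gadgets}

Each gadget takes its sites from a batch of its own.

\emph{Switchers.} Let $x_0,\dots,x_{k-1}$ be distinct nonzero residues, called \emph{options}, where $1\le k\le100$. A switcher uses $202k$ sites, indexed by
$$(\sigma,i,g)\in\{\pm1\}\times\{0,\dots,k-1\}\times\Z_{101}.$$
It has $k$ \emph{states}, which differ only in the labels of the edges $uv$. The \emph{channels} of a site are the quantities $\lambda(uv)$, $s(v)$ and, in Case L, $s(u)$. Number them from $0$, so that channel $0$ is $\lambda(uv)$ in a \emph{label switcher} and $s(v)$ in a \emph{sum switcher}.

Let $\tau_j$ exchange $0$ and $j$, with $\tau_0$ the identity. In state $j$, each channel of the site $(\sigma,i,g)$ will equal $\sigma x_{\tau_j(i)}$ plus a \emph{base} independent of $j$. In channel $\nu$, the $k$ sites with given values of $\sigma$ and $g-\nu i$ have a common base, a new variable $z$. In every state they take the set of values $\{z+\sigma x_i:0\le i<k\}$. We make an exception in channel $0$ for the sites with $g=0$:
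\begin{itemize}
\item The sites $(\pm1,0,0)$ have base $0$, so in state $j$ they take the values $\pm x_j$.
\item For $i\ne0$, the sites $(1,i,0)$ and $(-1,i,0)$ have bases $z$ and $z+x_0+x_i$, for a new variable $z$. In every state they take the values $z+x_0$ and $z+x_i$ in some order.
\end{itemize}
Since $101$ is prime, two sites share a base variable in at most one channel.

The prescribed values of $s(v)-\lambda(uv)$ and, in Case L, of $s(u)-\lambda(uv)$ do not depend on the state. To realise them, give each side edge a new variable, except for one side edge at $u$ in Case L, and solve for the labels of that edge and of $vw$.

Consider the labels of the switcher and the sums at its own vertices. They consist of the two labels, or two sums, $\pm x_j$, and of \emph{private} values that are the same in every state. Counting a pendant label and the sum of its leaf only once, the private values are:
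\begin{enumerate}
\item[(i)] channel values, each involving just one base variable;
\item[(ii)] the variables of side edges;
\item[(iii)] the solved labels, each involving two base variables of its site and possibly side variables (at the sites $(\pm1,0,0)$ one of the two base variables may be absent);
\item[(iv)] the sums $s(w)$ if $w$ is inner, which involve a base variable and the side variables at $w$.
\end{enumerate}
All these forms are simple. Two of them involve the same set of variables only if both are of type (i), or one is of type (i) and the other is a solved label $\pm z$ at a site $(\pm1,0,0)$. Hence the list is separated, and
\begin{equation}\label{eq:gaps}
\text{every gap is of the form $\pm x_i$, or $x_i-x_{i'}$ with $i\ne i'$.}
\end{equation}
The total of the labels $\lambda(uv)$ is the same in every state. So in Case S the switcher contributes a fixed amount to the sum of the common parent.

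\smallskip
\emph{Cleaners.} A cleaner uses eight sites $u_iv_iw_i$, $i\in\Z_8$. Match $v_i$ with $v_{i+4}$, match $w_i$ with $w_{i+1}$ for odd $i$, and in Case L match $u_i$ with $u_{i+1}$ for even $i$. The side edges will be labelled in advance, with opposite labels on corresponding side edges at matched vertices. Let $c_i$ be the total of the side labels at $v_i$. Let $e_i$ be their total at $w_i$ for odd $i$, and at $u_i$ for even $i$ in Case L.

The main edges are labelled later, by
$$\lambda(u_iv_i)=z_i=-\lambda(u_{i+1}v_{i+1})\quad(i\text{ even}),\qquad
\lambda(v_iw_i)=z_i=-\lambda(v_{i+1}w_{i+1})\quad(i\text{ odd}).$$
Then $s(v_i)=z_i-z_{i-1}+c_i$, and the other own vertices have sums $\pm(z_i+e_i)$. In Case S the contribution to the common parent is zero.

Let $y_0,y_2,y_4,y_6$ be residues with total zero, and put $d_i=y_i-c_i$. Take $z_0,z_2,z_4$ as variables and set
$$z_6=z_0-z_2+z_4+d_2+d_6,\qquad z_{i-1}=z_i-d_i\quad(i\text{ even}).$$
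Then $s(v_i)=y_i$ for even $i$, while $s(v_5)=-s(v_1)$ and $s(v_7)=-s(v_3)$. We say that the cleaner \emph{covers} the $y_i$. Its main labels and the other sums at its own vertices are simple forms, occurring together with their negatives. The linear parts of $s(v_1)$ and $s(v_3)$ are $z_2-z_0$ and $z_4-z_2$. So the labels are distinct forms, and so are these sums, provided that no $y_i$ is one of the \emph{exceptional values}
\begin{equation}\label{eq:exc}
c_i\qquad\text{and, in Case L,}\qquad c_i+e_{i-1}-e_i\qquad(i\text{ even}).
\end{equation}

\step{Step 3. Drawing the reserve}

Choose constants $1/r\gg\beta\gg\delta\gg\eta>0$, each small enough in terms of $\eps$ and the previous ones. From different batches take $\lfloor\delta n\rfloor$ cleaners, one \emph{zero site}, which we also count as a gadget, and $\lfloor\eta n\rfloor$ further sites. The links joining the tops of these further sites to their parents are the \emph{spare edges}. They are inner edges. The units that meet them are \emph{postponed}, and none of these is a site of a gadget.

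Let $\kappa_1$ be the number of edges that are spare or belong to a cleaner, the zero site or a postponed unit. Let $\kappa_2$ be the number of vertices that are own vertices of a cleaner or the zero site, leaves adjacent to those, or vertices of postponed units. Both numbers are $O_r(\delta n)$. For $i=1,2$ take a template $(X_i,Y_i\cup Z_i)$ with
$$h_i=\lfloor(\beta n-\kappa_i)/6\rfloor .$$
Set up a label switcher for each vertex of $X_1$ and a sum switcher for each vertex of $X_2$, with one option for each neighbour of that vertex. The values of the options are chosen below.

A unit is \emph{regular} if it is neither postponed nor a site of a gadget. A link is \emph{regular} if it is neither spare nor an edge of a gadget. We need the following classes.
\begin{center}
\begin{tabular}{l|ccc}
&inner labels&sums of inner vertices&pendant labels\\\hline
private values of switchers&$A_1$&$B_1$&$C_1$\\
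regular links&$A_2$&&$C_2$\\
regular units&$A_3$&$B_3$&$C_3$
\end{tabular}
\end{center}
Along a subsequence, the number of values required from each class, divided by $n$, converges. The limit will be its density. The $A_i$ and $C_i$ supply $n-1-\kappa_1-6h_1$ values, and the $B_i$ and $C_i$ supply $n-\kappa_2-6h_2$ values. So each of these two families has total density $1-\beta$.

Treat the opposite pairs independently. With probability $\beta$ put the pair in the \emph{reserve} $W$, and in that case put it also in $R\subseteq W$ with probability $1/4$. Otherwise put each of its elements at random either in one $C_i$, or in one $A_i$ and one $B_j$, so as to obtain the required densities. By Lemma~\ref{lem:typical} we may fix an outcome in which all these classes, including $W$ and $R$, are typical. The set $W$ and the classes $A_i,C_i$ partition $\Z_n\setminus\{0\}$, and so do $W$ and the classes $B_i,C_i$.

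For $i=1,2$, identify $Y_i\cup Z_i$ with a set of $4h_i$ opposite pairs that includes all pairs of $W$, in such a way that the pairs of $Y_i$ lie in $W\setminus R$. This is possible because $4h_i>|W|/2$ and $2h_i<|W\setminus R|/2$. The options of a switcher are fixed representatives of the pairs adjacent to it in its template. If we permute the pairs at random within each $Y_i$ and $Z_i$, two switchers with no common neighbour in the templates have a common difference of options with probability $O(1/n)$. So we may assume that only $O(n)$ pairs of switchers do. By~\eqref{eq:gaps}, every residue is then a gap of only $O(\sqrt n)$ switchers.

A residue is \emph{used as a label} once it is given to an edge or fixed as a private label. It is \emph{used as a sum} once it is fixed as the sum of a vertex or as a private sum. Labelling a pendant edge uses a residue in both ways. We never use a residue twice in the same way. Call $z\in R$ \emph{fresh} if neither $z$ nor $-z$ is used in either way.

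Until the states of the switchers are chosen, we do not use $W\setminus R$. We use $R$ only for the edges and vertices counted by $\kappa_1,\kappa_2$ and for $o(n)$ others. So the following is always available.

\begin{claim}
Given at most $r$ simple forms in at most $r$ variables, there is a point at which all of them are fresh and distinct forms have distinct values. We may also require each of $r$ further simple forms to avoid $O_r(\delta n)$ given values.
\end{claim}

Indeed, since $R=-R$, we may keep one form from each set of equal or opposite ones. By typicality, they all lie in $R$ at a proportion at least $(\beta/4)^r-o(1)$ of the points. By~\eqref{eq:point}, the other requirements exclude a proportion $O_r(\delta)$. We refer to such a choice as \emph{greedy}.

\step{Step 4. Labelling most of the tree}

First give new variables to all edges of the zero site except $vw$, and label $vw$ so that $s(v)=0$. The labels are distinct simple forms, and so are the sums at the other own vertices and adjacent leaves. Evaluate them greedily.

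Next label the side edges of each cleaner greedily, with one variable for each two corresponding edges. Each expression in~\eqref{eq:exc} is either identically zero or a simple form in these variables. So we can ensure that no nonzero residue is exceptional for two cleaners.

Apply Lemma~\ref{lem:pack} to the private values of the switchers, with the classes $A_1,B_1,C_1$. Evaluate the remaining $o(n)$ switchers greedily.

Now label the inner and the pendant regular links by uniformly random injections into $A_2$ and $C_2$, after labelling $o(n)$ of them greedily if these classes are too small. For a vertex $x$ of a regular unit, let $c(x)$ be the total contribution of its links to $s(x)$, which is now determined. We check that we may assume:
\begin{equation}\label{eq:spread}
\text{no value is taken by $c(x)$ at more than $o(n)$ inner endpoints $x$ of regular units.}
\end{equation}
Such an endpoint has a link. If it has no regular link, then by~\eqref{eq:link} it has only one link. This is not a main edge of a switcher or cleaner, as those reach their common parent at least eight at a time. So $c(x)$ is a fixed label, and each label arises in this way at most twice.

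Among the other endpoints, ignore the $o(n)$ that have degree above $\sqrt n$, or have a regular link that was labelled greedily or whose class has density zero. For two non-adjacent remaining vertices $x,x'$, expose all labels at them except that of one regular link at $x$. This label is uniform on $\Omega(n)$ values, so $\Pr(c(x)=c(x'))=O(1/n)$. The expected number of equal pairs is therefore $O(n)$, which gives~\eqref{eq:spread}.

Give a variable to each edge of each regular unit. The labels of a unit and the sums at its inner vertices are simple forms. Two of them have equal or opposite linear parts only when they are the label $z$ of an edge and the sum $z+c(x)$ at an inner endpoint $x$ of the unit. By~\eqref{eq:spread}, after setting aside the $o(n)$ units in which such a $c(x)$ is zero, Lemma~\ref{lem:pack} applies with the classes $A_3,B_3,C_3$. It labels all but $o(n)$ regular units.

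\step{Step 5. Making the unused labels symmetric}

A \emph{stray label} is a nonzero residue $z$, not used as a label, such that $z\notin W$ or $-z$ is used as a label. \emph{Stray sums} are defined in the same way. There are $o(n)$ of each, because the classes in the table are almost exhausted and the cleaners have used residues in opposite pairs.

Put the stray labels on spare edges. The unused labels now form opposite pairs inside $W$. Call an unlabelled edge outside the gadgets \emph{open}. Each cleaner still needs sixteen labels and each label switcher needs two, so the number of open edges is even. Label the remaining spare edges with fresh opposite pairs until at most one is left.

The open edges are now those of the unlabelled units, of which there are $\Theta(\eta n)$, and possibly one spare edge. Each meets at most four others. By Dirac's theorem they can be partitioned into pairs of vertex-disjoint edges. We label these pairs one at a time with $z$ and $-z$, maintaining the following condition:
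\begin{quote}
if an open edge is the only open edge at both its ends, then the current partial sums at its ends differ.
\end{quote}
Initially such an edge is a unit with one edge. Its partial sums are $0$ and a nonzero label, so the condition holds.

When a pair of edges is labelled, the sums that become determined are forms $\pm z+c$, and they are distinct forms by the condition. At each neighbouring open edge, the difference of the two partial sums changes by $\pm z$ or $\pm2z$. So the condition survives if $z$ avoids at most eight values, and we can choose $z$ greedily.

No edge is now open, there are no stray labels, and there are $O(\eta n)$ stray sums.

\step{Step 6. Cleaning and switching}

The sum $0$ is used, and the unused sums that are not stray form opposite pairs. Each gadget still needs an even number of sums, so the number of stray sums is even.

The stray sums also have total zero. To see this, temporarily put every switcher in state $0$ and set all $z_i=0$ in every cleaner. The labels of $T$ then have total zero, and hence so do the sums. These consist of the used sums, the values $\pm x_0$ of the sum switchers, and the sums at own vertices of cleaners, which cancel in pairs. So the used sums have total zero, and so do the unused ones.

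Any four distinct nonzero unused sums with total zero can be covered by any remaining cleaner, with at most four exceptions. We mark the four sums as used and choose $z_0,z_2,z_4$ greedily. All other labels and sums that this uses form fresh opposite pairs.

While there are at least six stray sums, take four of them, named so that $a_1+a_2\ne0$ and $a_3+a_4\ne0$. The forms
$$z,\qquad -z,\qquad b=-z-a_1-a_2,\qquad b'=z-a_3-a_4$$
are distinct. Evaluate them greedily, mark all eight sums as used, and cover $\{a_1,a_2,z,b\}$ and $\{a_3,a_4,-z,b'\}$. Only $-b$ and $-b'$ can become stray. So the number of stray sums drops by two or four, and their total stays zero.

If four stray sums remain, cover them. If two remain, cover them together with a fresh opposite pair. There are enough cleaners for all this, since $\eta\ll\delta$. Let each remaining cleaner cover two fresh opposite pairs that avoid its exceptional values.

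Only the states of the switchers are left to choose. Exactly $6h_1$ nonzero labels are unused. They form opposite pairs inside $W$ and include $W\setminus R$. So they correspond to $Y_1\cup Z'$ for some $Z'\subseteq Z_1$ of size $h_1$. The matching of Lemma~\ref{lem:template} assigns states to the label switchers so that each of these labels is taken exactly once. In the same way the sum switchers take the $6h_2$ unused sums. The resulting labelling is edge-graceful, a contradiction.
\end{proof}

\subsection{Trees with few inner vertices}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
Let $T$ have $N\le\eps n$ inner vertices. All implicit constants in this proof are absolute. Stars are edge-graceful by Observation~\ref{obs:total}, so assume $N\ge2$. There are three steps.
\begin{enumerate}
\item We label the paths of degree-two vertices by forms, so that their sums nearly permute their labels.
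\item We evaluate the forms so that the labels are distinct.
\item We distribute the remaining labels among the leaves.
\end{enumerate}

\step{Step 1. Passing a token}

For small $\eps$, some vertex $\rho$ is adjacent to at least four leaves. Root $T$ at an inner neighbour of $\rho$. Write $\lambda(v)$ for the label of the edge from $v$ to its parent, and give the root the label $0$. Then $s(v)$ is $\lambda(v)$ plus the labels of the children of $v$.

A vertex is \emph{unary} if it has exactly one child. The non-root vertices split into \emph{chains}: downward paths $v_0,\dots,v_\ell$, of \emph{length} $\ell\ge0$, in which $v_0,\dots,v_{\ell-1}$ are unary while $v_\ell$ and the parent of $v_0$ are not. We call $v_0$ the top of the chain.

At each vertex with at least two children, partition the children into sets of size two or three, at most one of which contains both leaves and inner vertices. For each set that contains an inner vertex, the chains starting in it form a \emph{group}. List the groups as $G_1,G_2,\dots$, where $G_1$ contains $\rho$ as a chain of length zero. Let $m_i-3$ be the number of unary vertices of $G_i$, and order the other groups so that $m_2\ge m_3\ge\cdots$. Note that $\sum m_i\le4N$.

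The tops in each group will have labels with total zero. The other labels come from moves that pass on a residue called the \emph{token}, initially $\lambda(\rho)$. Let $q$ be the token and let $x$ be the last label assigned so far in some chain.
\begin{itemize}
\item A \emph{short move} gives the next vertex the label $q-x$. The vertex labelled $x$ gets the sum $q$, and $x$ becomes the token.
\item A \emph{long move} takes the ordering of Lemma~\ref{lem:closed}, starting at $(1,1,0)$, and maps $(a,b,j)$ to $ax+(b-a)y+j$, where $y$ is a new variable. This gives labels $x,\dots,x'$ for $24(2k+1)$ consecutive vertices, the first of which is already labelled. The next vertex gets $q-x'$. The sums of these $24(2k+1)$ vertices are $q$ and all their labels except $x+x'$, which becomes the token.
\end{itemize}
After all moves, we therefore have an equality of multisets
\begin{equation}\label{eq:token}
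\{s(v):v\text{ unary}\}\cup\{\text{final token}\}=\{\lambda(v):v\text{ unary}\}\cup\{\lambda(\rho)\}.
\end{equation}
A chain of length less than $27$ is labelled by short moves. A longer one is labelled by between $3$ and $50$ short moves, followed by one long move. For $i\ge2$, regard the token on arrival at $G_i$ as a variable $p$.

\begin{claim}
The labels of the tops of $G_i$ and the order of its moves can be chosen so that:
\begin{enumerate}
\item[(a)] every label involves a variable other than $p$;
\item[(b)] two labels have different linear parts, unless they come from triples of the same long move that differ only in $j$.
\end{enumerate}
\end{claim}

\begin{proof}
We make all short moves first. We show that their labels satisfy (a) and form a separated list, except that the tops are opposite if there are two chains.

Let $f_{-1}=0$, $f_0=1$ and $f_{j+1}=f_{j-1}-f_j$, so that $f_0,f_1,\ldots$ is the sequence $1,-1,2,-3,5,\ldots$. Consecutive short moves on one chain, starting from the label $x$ and the token $q$, give the labels $f_jx+f_{j-1}q$ for $j\ge0$. If $x$ and $q$ are linearly independent, no two of these are proportional. Let $\ell_a$ be the number of short moves needed on the $a$th chain.

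\emph{Two chains, $i\ge2$.} Let $\ell_1\le\ell_2$, and label the tops $t$ and $-t$. If $\ell_1=0$, the second chain gets the labels $-f_jt+f_{j-1}p$, as required. Otherwise make one move on the first chain, creating the label $p-t$ and the token $t$. Then make all short moves on the second chain, whose labels are $f_{j+1}t$. If $\ell_1\ge2$, return to the first chain with the token $f_{\ell_2}t$. Its labels below the top are
$$f_j(p-t)+f_{j-1}f_{\ell_2}t\qquad(0\le j<\ell_1).$$
They involve $p$, and no two are proportional. They also involve $t$, since $f_j/f_{j-1}\in[-2,-1]$ for $j\ge1$, whereas $f_{\ell_2}\notin[-2,-1]$ for $\ell_2\ge2$.

\emph{Three chains, $i\ge2$.} Let $\ell_3\le\ell_1\le\ell_2$, and label the tops $t$, $-t-t'$ and $t'$. Treat the first two chains as above. Setting $t'=0$ recovers the previous case, so their labels involve $t$ and, together with $t'$, are separated. If $\ell_3\ge1$, the token $q$ is now one of their labels. The third chain gets $f_jt'+f_{j-1}q$, and no two of these and $q$ are proportional. For $j\ge1$, setting $t'=0$ turns such a label into a nonzero multiple of $q|_{t'=0}$. We compare it with the labels of the first two chains other than $q$.
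\begin{itemize}
\item If $\ell_1\ge2$, then $q$ involves $p$, and none of them is proportional to $q$ when $t'=0$.
\item If $\ell_1=1<\ell_2$, the only new label is $q-t'$, and none of them equals $\pm q$ when $t'=0$.
\item If $\ell_1=\ell_2=1$, the new label is $-t-2t'$, while they are $t$, $p-t$ and $2t+t'$.
\end{itemize}

\emph{The group $G_1$.} Put $\lambda(\rho)=t$. If there is one other chain, label its top $-t$, so that its labels are $f_{j+1}t$. If there are two, label their tops $t'$ and $-t-t'$, and treat them in this order. Substitute the real numbers $t=1$ and $t'=\omega=(\sqrt5-1)/2$. The first of these chains has labels $\omega,\omega^2,\ldots$. The second starts at $-1-\omega$ with a positive token, so its labels alternate in sign and grow in absolute value. All absolute values are distinct and nonzero, as required.

\emph{Long moves.} Make these in any order. Such a move starts at a label $x$ that is not on a top, and the token $q$ is another label of the group. No other earlier label has linear part $\pm x$: an earlier long move adds only its own starting label up to sign, and linear parts involving its own new variable. The linear parts $ax+(b-a)y$ are distinct, and all except $\pm x$ involve $y$. The last label has the linear part of $q+4x-4y$. This could coincide only with $4x-4y$ or $3x-4y$, which would require $q$ to have linear part $0$ or $-x$.
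\end{proof}

\step{Step 2. Evaluating the forms}

A group needs at most $153$ moves. So its labels have $O(1)$ different linear parts, with coefficients $O(1)$, and their constants are integers of absolute value $O(m_i)$. Once evaluated, they lie in $O(1)$ intervals of $\Z_n$ of length $O(m_i)$.

Evaluate the groups in order. We require the labels of $G_i$ to be nonzero, distinct, and different from all earlier labels. If $G_{i+1}$ has a unary vertex, then the token $q$ passed to it is a label of $G_i$, by our ordering. In that case we also require, for a large absolute constant $C$, that
\begin{equation}\label{eq:generic}
aq+c\ne0\qquad\text{for all integers }a,c\text{ with }0<|a|\le C\text{ and }|c|\le Cm_{i+1}.
\end{equation}

The value of $p$ is already fixed. Choose the other variables of $G_i$ uniformly at random. Two labels with the same linear part differ by a nonzero integer of absolute value less than $n$, by (b). Two labels whose linear parts differ only in $p$ are distinct by~\eqref{eq:generic} for the previous group. By (a) and~\eqref{eq:point}, the remaining requirements fail with probability
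$$O\Big(\frac{m_i+m_{i+1}+\sum_{j<i}(m_i+m_j)}{n}\Big)=O(\eps),$$
since $m_i\le m_j$ for $2\le j<i$. For small $\eps$, a suitable choice exists.

\step{Step 3. Labelling the remaining leaves}

We have used $O(\eps n)$ labels, and all unlabelled vertices are leaves. Every vertex has either no unlabelled children or at least two, and $\rho$ has at least two. Let $U$ be the current set of unused labels. Until the last assignment below, $U$ misses only $O(\eps n)$ residues, so all the choices we make are possible by~\eqref{eq:point}.

For each vertex other than $\rho$ with an odd number of unlabelled children, give three of them labels with total zero. Then give two or three children of $\rho$ labels whose total is the total of $U$, leaving an even number unlabelled. Now $U$ has total zero, and every vertex has an even number of unlabelled children.

Call $z\in U$ \emph{single} if $-z\notin U$. The single elements have total zero, and their number is even and $O(\eps n)$. While there are at least eight, take four of them with nonzero total. Complete them to a set of total zero by two elements $a\ne\pm b$ of $U$ that are not single. Give these six labels to six unlabelled siblings, which exist because more than $5N$ leaves are unlabelled. The number of single elements drops by two. When at most six remain, give them to siblings as well. Finally, distribute the rest of $U$ in opposite pairs to pairs of siblings.

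Every non-unary vertex $v\ne\rho$ now has $s(v)=\lambda(v)$. By~\eqref{eq:token}, the vertices other than $\rho$ have distinct sums, and Observation~\ref{obs:total} finishes the proof.
\end{proof}

\section{On the hypotheses of Theorem~\ref{thm:main}}\label{sec:hyp}

We saw that the order must be odd. One can also label with the nonzero elements of another abelian group of order $n$, as in~\cite{KLR}. Odd order is then no longer sufficient, even for large trees.

\begin{proposition}
For every $k\ge2$ there is a tree of order $3^k$ on which no bijective edge labelling by $\Z_3^k\setminus\{0\}$ gives distinct sums.
\end{proposition}

\begin{proof}
Take a path $v_0v_1v_2v_3$ and attach $3^k-4$ leaves to $v_0$. Suppose that the sums are distinct, and let $a,b,c$ be the labels along the path. The leaves take all sums except $0,a,b$. Since $s(v_1)=a+b$ is neither $a$ nor $b$, it is $0$. Then $s(v_2)=b+c$ must be $a$. So $c=2a=-a=b$, a contradiction.
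\end{proof}

\section{A consequence of our result}\label{sec:cons}

A connected graph with exactly one cycle has $n$ edges, so its labels run through all of $\Z_n$.

\begin{corollary}
A connected graph of order $n\ge n_0$ with at most one cycle is edge-graceful if and only if $n$ is odd.
\end{corollary}

\begin{proof}
Let $n$ be odd. Label a spanning tree by Theorem~\ref{thm:main}, and give the remaining edge, if there is one, the label $n$. This changes no sum modulo $n$. For even $n$, the sums add up to $0$ while the elements of $\Z_n$ add up to $n/2$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:end}

\noindent\textbf{1.} The proof of Proposition~\ref{prop:many} gives no explicit value of $n_0$, and a quantitative version would give a very large one. Conjecture~\ref{conj} remains open for the finitely many smaller trees.

\medskip\noindent\textbf{2.} Counting the total of the sums shows that an edge-graceful graph with $n$ vertices and $m$ edges satisfies Lo's condition $m(m+1)\equiv n(n-1)/2\pmod n$. Lee has also conjectured that this condition is sufficient for all connected graphs (see~\cite{Gal}). Labelling the edges outside a spanning tree first leaves a problem on the tree with prescribed initial sums. Lemma~\ref{lem:pack} tolerates initial sums that are well spread, whereas the token argument relies on their being zero. This suggests the following case as the next one to try.

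\begin{question}
Is every sufficiently large connected graph of minimum degree at least two that satisfies Lo's condition edge-graceful?
\end{question}

\end{document}
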